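\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Invariant volumes and unimodularity: a short proof]{Invariant volumes and unimodularity of linear almost Poisson structures: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{linear almost Poisson structure, modular vector field, unimodularity, invariant volume form, nonholonomic system}
\subjclass[2020]{37C40, 37J60, 53D17, 70G45}

\begin{abstract}
Fedorov, Garc\'ia-Naranjo and Marrero proved that a linear almost Poisson structure on a vector bundle is unimodular exactly when the flow of a kinetic energy Hamiltonian has an invariant volume form. We give a short proof of their theorem which involves no structure functions, no formula for the modular vector field and no Hessian. The modular vector field of an invariant volume conserves the energy, so it is tangent to the zero section, and rescaling the fibers then makes it vanish. The Hamiltonian enters only through its zero set, so the proof also applies to degenerate and non-homogeneous Hamiltonians.
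\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A flow that preserves a smooth volume has no asymptotically stable equilibria, and fewer first integrals are needed to integrate it by quadratures. Hamiltonian flows on symplectic manifolds always have such a volume. Nonholonomic flows often have none, and one would like to read this off from the geometry of the constraints.

\medskip
\noindent{\bf The unimodularity criterion}

A mechanical system with linear nonholonomic constraints is Hamiltonian with respect to a \emph{linear almost Poisson bracket} on a vector bundle $E$, both before and after reduction by symmetries \cite{SchMa,LeMaMa,FGM}. Without potential forces, the Hamiltonian $H$ is a positive definite quadratic form on each fiber. The main theorem of Fedorov, Garc\'ia-Naranjo and Marrero \cite[Theorem 3.8]{FGM} says that the flow of $H$ preserves some volume form if and only if the bracket is \emph{unimodular}, which amounts to the existence of one volume form preserved by all Hamiltonian flows. The substance of the theorem is the passage from a single Hamiltonian to all of them, with no assumption on how the given density depends on the momenta.

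\medskip
\noindent{\bf Earlier proofs}

The theorem is due to Kozlov \cite{Ko} for duals of Lie algebras, and to Marrero \cite{Ma} for duals of Lie algebroids. The proofs in \cite{Ma,FGM} express the bracket through its structure functions, and compute the Hamiltonian and modular vector fields in coordinates. Liouville's equation is then differentiated with respect to the momenta and restricted to the zero section, and the metric is inverted.

Grabowski \cite[Section 3]{Gr} gave a brief proof for densities that do not depend on the momenta, based on the explicit formula for their modular vector fields. For Chaplygin systems without potential it is known that an invariant density $N(q,p)$ may be replaced by $N(q,0)$; see \cite{CCLM,FeJo} and \cite[Theorem 3.11]{GNM}. Combining this replacement with Grabowski's result gives a second route to the theorem. That route uses the homogeneity of $H$, the local form of the bracket, the formula for the modular field and the non-degeneracy of the metric. On Poisson--Lie groups, Gutierrez-Sagredo et al.\ \cite{GIMPR} proved an analogous theorem by pairing a known expression for the modular field with the Hessian of $H$ at a non-degenerate critical point.

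\medskip
\noindent{\bf Contributions and outline}

Our proof never computes the modular vector field. It consists of two observations.
\begin{enumerate}
\item[(a)] The invariance of a volume form says that its modular vector field has $H$ as a first integral. That field is therefore tangent to $H^{-1}(0)$, which is the zero section.
\item[(b)] The Hamiltonian vector fields of \emph{linear} functions are unchanged by dilations of the fibers. Rescaling the volume form turns the tangency in (a) into the vanishing of the modular field.
\end{enumerate}
Several ingredients are borrowed. The modular field is taken from \cite{We,FGM}. Freezing the density at $p=0$ is the device of \cite{CCLM,FeJo,Ma,FGM}. Dilations appear in \cite{Gr} and are a standard way of expressing linearity \cite{GrRo}. Among the arguments we know, the Hessian argument of \cite{GIMPR} is the closest to (a). What we have not found in earlier work is the use of the level set $H^{-1}(0)$ together with the rescaling of the fields in (b), in place of the field of $H$. This is what removes the calculations.

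Section \ref{S:general} recalls the modular vector field. Section \ref{S:linear} proves the theorem, assuming nothing beyond calculus on manifolds. It also shows that the same argument gives \cite[Theorem 3.6]{FGM} and covers a larger class of Hamiltonians. Sections \ref{S:nonho} and \ref{S:examples}, on which the proof does not depend, treat nonholonomic systems and two examples.

\section{Almost Poisson brackets and modular vector fields}
\label{S:general}

All objects are smooth. An \emph{almost Poisson structure} on a manifold $M$ is a skew-symmetric $\R$-bilinear bracket on $C^\infty(M)$ that is a derivation in each argument. The Jacobi identity is not required. The \emph{Hamiltonian vector field} of $f$ is defined by $X_f(g)=\{g,f\}$, so that
\[
X_f(g)+X_g(f)=0,\qquad X_{fg}=fX_g+gX_f .
\]

For a volume form $\Phi$ on $M$, the divergence is defined by $\Lie_X\Phi=(\dv_\Phi X)\Phi$. The flow of $X$ preserves $\Phi$ if and only if $\dv_\Phi X=0$, and we have the usual rules
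\begin{equation}\label{E:div}
\dv_\Phi(fX)=f\dv_\Phi X+X(f),\qquad \dv_{e^\sigma\Phi}X=\dv_\Phi X+X(\sigma).
\end{equation}

\begin{proposition}[\cite{We,FGM}]\label{P:modular}
The operator $\M_\Phi(f):=\dv_\Phi X_f$ is a vector field on $M$.
\end{proposition}

\begin{proof}
It is $\R$-linear. It is a derivation because, by \eqref{E:div},
\[
\M_\Phi(fg)=f\M_\Phi(g)+g\M_\Phi(f)+X_g(f)+X_f(g),
\]
and the last two terms cancel.
\end{proof}

\begin{definition}
We call $\M_\Phi$ the \emph{modular vector field} of $\Phi$. The structure is \emph{unimodular} if $\M_\Phi=X_\sigma$ for some volume form $\Phi$ and some $\sigma\in C^\infty(M)$.
\end{definition}

If $\M_\Phi=X_\sigma$, then \eqref{E:div} gives
\begin{equation}\label{E:easy}
\dv_{e^\sigma\Phi}X_f=X_\sigma(f)+X_f(\sigma)=0\qquad\text{for all } f\in C^\infty(M).
\end{equation}

\section{Linear brackets, kinetic energy and unimodularity}
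\label{S:linear}

\subsection{Linear functions and dilations}

Let $E\to Q$ be a real vector bundle of rank $n\geq1$,\footnote{In rank zero, linearity has to be understood as including the vanishing of brackets of basic functions, as in \cite[Proposition 3.2]{FGM}. The bracket is then zero and the theorem is trivial.} with zero section $Z\subset E$. A function on $E$ is \emph{linear} if it is linear on each fiber, and \emph{basic} if it is constant on each fiber. We fix an almost Poisson structure on $E$ that is \emph{linear}, meaning that $\{\ell,\ell'\}$ is linear whenever $\ell$ and $\ell'$ are. For $t\geq 0$, let $\delta_t:E\to E$ be multiplication by $t$.

\begin{lemma}\label{L:linear}
\begin{enumerate}
\item[(i)] A vector field on $E$ that annihilates every linear function is zero.
\item[(ii)] If $\ell$ is linear and $t>0$, then $\delta_t^*X_\ell=X_\ell$.
\end{enumerate}
\end{lemma}

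\begin{proof}
(i) Let $Y$ be such a field and let $f$ be basic. For every linear $\ell$ the product $f\ell$ is linear, so $\ell\,Y(f)=Y(f\ell)=0$. Hence $Y(f)=0$ on the dense set $E\setminus Z$, and therefore on $E$. Since the differentials of basic and linear functions span $T^*E$, we get $Y=0$.

(ii) For linear $\ell'$, both $\ell'$ and $X_\ell(\ell')$ are multiplied by $t$ under $\delta_t^*$. So $\delta_t^*X_\ell$ and $X_\ell$ agree on $\ell'$, and (i) applies to their difference.
\end{proof}

Let $\Phi$ be a volume form on $E$, written as $N(q,p)\,dq\wedge dp$ in bundle coordinates. For $t>0$ put
\begin{equation}\label{E:rescale}
\Phi_t:=t^{-n}\delta_t^*\Phi=N(q,tp)\,dq\wedge dp .
\end{equation}
The right-hand side is smooth in $(t,q,p)$ up to $t=0$. Thus, as $t\to0$, the forms $\Phi_t$ converge locally uniformly with all their derivatives to a globally defined volume form
\[
\Phi_0=N(q,0)\,dq\wedge dp .
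\]
This form is \emph{basic}: its density in bundle coordinates does not depend on $p$.

\subsection{Proof of the main theorem}

\begin{theorem}[{\cite[Theorem 3.8]{FGM}}]\label{T:main}
Let $E\to Q$ be an orientable vector bundle over an orientable manifold, with a linear almost Poisson structure and a bundle metric $\mathcal G$, and put $H(\alpha)=\frac12\mathcal G(\alpha,\alpha)$. The following are equivalent:
\begin{enumerate}
\item[(i)] the structure is unimodular;
\item[(ii)] the flow of $X_H$ preserves some volume form $\Phi$ on $E$.
\end{enumerate}
Moreover, for any $\Phi$ as in {\rm(ii)}, every Hamiltonian vector field preserves $\Phi_0$.
\end{theorem}

\begin{proof}
By \eqref{E:easy}, (i) implies (ii). Assume (ii), that is, $\M_\Phi(H)=0$. Then $H$ is constant along the integral curves of $\M_\Phi$, so those that start in $Z=H^{-1}(0)$ remain in $Z$. Every linear function $\ell$ vanishes on $Z$, and therefore
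\begin{equation}\label{E:tangent}
\M_\Phi(\ell)=0\quad\text{on } Z .
\end{equation}
Apply $t^{-n}\delta_t^*$ to the identity $\Lie_{X_\ell}\Phi=\M_\Phi(\ell)\,\Phi$. By Lemma \ref{L:linear}(ii), the result is
\[
\Lie_{X_\ell}\Phi_t=\bigl(\M_\Phi(\ell)\circ\delta_t\bigr)\,\Phi_t .
\]
Let $t\to0$. Since $\delta_0$ takes values in $Z$, \eqref{E:tangent} gives $\Lie_{X_\ell}\Phi_0=0$. So $\M_{\Phi_0}$ annihilates every linear function, and $\M_{\Phi_0}=0$ by Lemma \ref{L:linear}(i). This proves (i), with $\sigma=0$, and also the last assertion.
\end{proof}

\subsection{Other Hamiltonians}

The Hamiltonian was used only to obtain \eqref{E:tangent}, which says that $\M_\Phi$ is tangent to $Z$. This gives the following extension.

\begin{corollary}\label{C:general}
Consider a linear almost Poisson structure on a vector bundle whose total space $E$ is orientable. Let $F\in C^\infty(E)$ be such that $Z$ is either a level set of $F$ or the set of critical points of $F$. The following are equivalent:
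\begin{enumerate}
\item[(i)] the structure is unimodular;
\item[(ii)] $X_F$ preserves some volume form;
\item[(iii)] the modular vector field of some volume form is tangent to $Z$;
\item[(iv)] some basic volume form is preserved by every Hamiltonian vector field.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{E:easy}, (i) implies (ii). If $X_F$ preserves $\Phi$, the local flow of $\M_\Phi$ preserves $F$, and hence its level sets and its critical set. This gives (iii). The proof of Theorem \ref{T:main}, from \eqref{E:tangent} onwards, shows that (iii) implies (iv). Finally, (iv) provides a volume form with zero modular field, which gives (i).
\end{proof}

A function $F$ as in the corollary always exists, namely the kinetic energy of any bundle metric. The equivalence of (i) and (iv) thus recovers \cite[Theorem 3.6]{FGM}, which is proved there by a separate argument. The critical set hypothesis covers non-degenerate indefinite metrics, to which the calculation in \cite{FGM} also applies. The level set hypothesis covers every $F$ that vanishes on $Z$ and is positive elsewhere, even if $F$ is flat along $Z$.

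\section{Invariant volumes of reduced nonholonomic systems}
\label{S:nonho}

Let $Q\to Q/G$ be a principal bundle with a $G$-invariant Riemannian metric and a $G$-invariant constraint distribution $D$ of positive rank. We recall the following from \cite[Section 4.1]{FGM} and \cite[Section 2.3]{GNM}. The vector bundle $D^*/G\to Q/G$ carries a linear almost Poisson bracket, determined by the metric and $D$. For any $G$-invariant potential $V$, the reduced dynamics is given by $X_{H+V}$, where $H$ is the kinetic energy of the induced bundle metric. Assuming orientability, Theorem \ref{T:main} returns the known conclusion in the following form.

\begin{corollary}
If the reduced system without potential preserves a volume form $\Phi$, then the basic volume form $\Phi_0$ is preserved by the reduced system for every $G$-invariant potential.
\end{corollary}

\noindent{\bf The condition in coordinates}

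Structure functions are needed only when one turns to a concrete system. In bundle coordinates $(q^i,p_I)$, with summation over repeated indices, write $\{q^i,p_I\}=\rho^i_I$ and $\{p_I,p_J\}=-C_{IJ}^K(q)p_K$. By Lemma \ref{L:linear}(ii), the functions $\rho_I^i=X_{p_I}(q^i)$ are invariant under dilations, so they depend only on $q$. If $\Phi_0=\pm e^{\sigma(q)}dq\wedge dp$, the equations $\dv_{\Phi_0}X_{p_I}=0$ read
\[
\rho^i_I\frac{\partial\sigma}{\partial q^i}+\frac{\partial\rho^i_I}{\partial q^i}+C_{IJ}^J=0,\qquad I=1,\dots,n.
\]
This is the necessary condition behind the non-existence results for rolling bodies in \cite{FGM}.

\section{Examples}
\label{S:examples}

\subsection{A free particle}

On $T^*\R$ with $\{q,p\}=1$, the flow of $H=p^2/2$ preserves $\Phi=e^p\,dq\wedge dp$. Here $\M_\Phi=-\partial/\partial q$, which is tangent to $Z$ but is not zero. So the given volume form need not be preserved by all Hamiltonian flows. The rescaled forms $\Phi_t=e^{tp}dq\wedge dp$ have modular fields $-t\,\partial/\partial q$, and their limit is the Liouville form.

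\subsection{A non-unimodular bracket on the plane}

Let $Q$ be a point and $E=\R^2$, with $\{p_1,p_2\}=p_2$. The basic volume forms are the non-zero constant multiples of $dp_1\wedge dp_2$, and $X_{p_1}=-p_2\,\partial/\partial p_2$ preserves none of them. By Corollary \ref{C:general}, the flow of $p_1^2+p_2^2$ has no invariant volume form. The same holds for $p_1^4+p_2^4$, whose Hessian at the origin is zero. In contrast, $F=p_2^2/2$ has $X_F=p_2^2\,\partial/\partial p_1$, which preserves area. The hypothesis on $F$ in the corollary therefore cannot be dropped.

\section{Conclusions}

For a linear almost Poisson structure, unimodularity is equivalent to the tangency of one modular vector field to the zero section. A volume form invariant under a kinetic energy flow supplies this tangency, because its modular field conserves the energy. When a potential is present, the zero section is in general neither a level set nor the critical set of the Hamiltonian. Our argument then says nothing about invariant densities that depend on the momenta.

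\end{document}
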